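\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
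\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Hurwitz-Brill-Noether theory over the rationals via Atiyah bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $g,k\geq 2$ we construct smooth curves of genus $g$ with a degree $k$ map to $\PP^1$, defined over $\bQ$, which are general in the sense of Hurwitz-Brill-Noether theory. This answers a question of Farkas, Feyzbakhsh and Rojas.

The curves are degeneracy loci of a morphism between Atiyah bundles of ranks $g+1$ and $g$, on a $\PP^2$-bundle over an elliptic curve. They satisfy the Hurwitz analogue of the Gieseker-Petri theorem, so all their splitting loci are smooth of the expected dimension. For given $g$ and $k$, the construction works over every infinite field and over all but finitely many finite fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

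A general curve $C$ of genus $g$ carries only those linear systems that a count of parameters predicts. For $d\leq g-1$, the locus $W^r_d(C)\subseteq \Pic^d(C)$ of line bundles with at least $r+1$ sections has dimension $\rho(g,r,d)=g-(r+1)(g-d+r)$, and the Petri map
\begin{equation}\label{eq:classical}
H^0(C,L)\otimes H^0(C,\omega_C\otimes L^{\vee})\longrightarrow H^0(C,\omega_C)
\end{equation}
is injective for every $L$. Griffiths-Harris \cite{GH} and Gieseker \cite{Gie} proved these statements by degeneration, and Lazarsfeld \cite{Laz} found smooth curves satisfying them on $K3$ surfaces. None of these arguments yields a curve over $\bQ$. In fact, since $\mathcal{M}_g$ is of general type for $g\geq 24$ \cite{HM,EH87}, the Bombieri-Lang conjecture predicts that some dense open subset of it has no rational points. Arbarello, Bruno, Farkas and Sacc\`a \cite{ABFS} showed that Petri general curves over $\bQ$ nevertheless exist in every genus.

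\vskip 4pt

Hurwitz-Brill-Noether theory asks the same questions for a curve endowed with a map $f\colon C\to \PP^1$ of degree $k$. For a general such cover, Pflueger \cite{Pf} and Jensen-Ranganathan \cite{JR} proved that $W^r_d(C)$ has dimension
\[
\rho_k(g,r,d):=\max_{0\leq \ell\leq r}\bigl\{\rho(g,r-\ell,d)-\ell k\bigr\},
\]
where $d\leq g-1$ and a negative dimension means that the locus is empty. H.~Larson \cite{Lar} and Cook-Powell-Jensen \cite{CPJ} explained this formula by means of the \emph{splitting loci}
\[
\Sigma_{\vec e}(C):=\bigl\{L\in \Pic(C): f_*L\cong \cO_{\PP^1}(e_1)\oplus\cdots\oplus\cO_{\PP^1}(e_k)\bigr\},
\]
whose expected codimension is $u(\vec e):=\sum_{i,j}\max\{0,e_i-e_j-1\}$. The role of \eqref{eq:classical} is now played by a map
\[
\mu_L\colon H^0\bigl(\PP^1,\End(f_*L)\otimes\omega_{\PP^1}\bigr)\longrightarrow H^0(C,\omega_C),
\]
recalled in Section \ref{sec:loci}. We call $f$ \emph{Petri general} if $\mu_L$ is injective for all $L$. Larson proved that a general cover has this property, and the global geometry of its splitting loci was determined by E.~Larson, H.~Larson and Vogt \cite{LLV}. See \cite{Vog} for a recent survey.

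\vskip 4pt

The first smooth examples with $\dim W^r_d(C)=\rho_k(g,r,d)$ for arbitrary $g$ and $k$ are due to Farkas, Feyzbakhsh and Rojas \cite{FFR}. They lie on elliptic $K3$ surfaces and on Halphen surfaces, and for prime $k$ some of them are defined over number fields of degree at most $k^2-1$. A Halphen surface of index $k$ requires a point of order $k$ on a cubic curve, as do the elliptic chains used in \cite{Lar,LLV}. For $k>12$, Mazur's theorem \cite{Maz} rules out such points over $\bQ$. The authors of \cite{FFR} ask, in their Introduction and again in Section 8, whether Hurwitz-Brill-Noether general curves exist over the rationals.

\vskip 4pt

In this paper we answer this question affirmatively for all $g$ and $k$, and we do so for the stronger property of Petri generality. The construction starts from an elliptic curve with a point on which no torsion condition is imposed.

\subsection{Degeneracy loci of Atiyah bundles}\label{subsec:construction}
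Fix $g,k\geq 2$ and set $b:=k-1$. Let $(E,o)$ be an elliptic curve over a field $F$, let $P\in E(F)$, and put $\eta:=\cO_E(o-P)$. Denote by $A_n$ Atiyah's stable bundle of rank $n$ and determinant $\cO_E(o)$ \cite{At}. For each $i\in\bZ$ there is, up to a scalar, exactly one non-zero morphism
\[
\varphi_i\colon A_{g+1}\longrightarrow A_g\otimes\eta^{i}.
\]
Let $\Pi\to E$ be the $\PP^2$-bundle of lines in $\eta^{-b}\oplus\eta\oplus\cO_E$. Its fibre coordinates $X,Y,Z$ are sections of $\cO_\Pi(1)\otimes\eta^{-b}$, $\cO_\Pi(1)\otimes\eta$ and $\cO_\Pi(1)$ respectively. Omitting pull-backs from the notation, we obtain on $\Pi$ a morphism
\begin{equation}\label{eq:Phi}
\Phi:=X\varphi_{b}+Y\varphi_{-1}+Z\varphi_0\colon A_{g+1}\longrightarrow A_g\otimes\cO_\Pi(1).
\end{equation}
We define $C_{g,k}(E,P)\subseteq \Pi$ to be the scheme cut out by the maximal minors of $\Phi$. Both $XY^{b}$ and $Z^k$ are sections of $\cO_\Pi(k)$, so we have a rational function
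\[
f:=XY^{b}/(-Z)^k.
\]
Up to isomorphism and a rescaling of $f$, these data do not depend on the choice of the $\varphi_i$. We apply the construction to the pointed cubics
\begin{equation}\label{eq:cubic}
E_{q,\tau}\colon\ y^2+(1-q)xy=x^3+\tau(x-q),\qquad P=(q,q^2).
\end{equation}

\subsection{Hurwitz-Brill-Noether theory over the rationals}
One pencil of cubics, obtained by setting $q=2$, serves for all $g$ and $k$.

\begin{Thm}\label{thm:Q}
Fix $g,k\geq 2$. Let $E$ be the curve $y^2-xy=x^3+\tau(x-2)$ and let $P=(2,4)$. For all but finitely many $\tau\in\bQ$, the scheme $C=C_{g,k}(E,P)$ is a smooth, geometrically connected curve of genus $g$ over $\bQ$, and $f\colon C\to\PP^1_{\bQ}$ is a Petri general cover of degree $k$. Over $\overline{\bQ}$ the following hold:
\begin{enumerate}
\item The locus $\Sigma_{\vec e}(C)$ is non-empty if and only if $u(\vec e)\leq g$. It is then smooth of pure dimension $g-u(\vec e)$, and it is irreducible if $u(\vec e)<g$.
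\item One has $\dim W^r_d(C)=\rho_k(g,r,d)$ for all $r\geq 0$ and $d\leq g-1$.
\item If $k\leq \frac{g+3}{2}$, then $C$ has gonality $k$.
\end{enumerate}
These curves fall into infinitely many isomorphism classes over $\overline{\bQ}$.
\end{Thm}

Part (b) is the property asked for in \cite{FFR}. The proof of Petri generality does not depend on the characteristic, and letting $q$ vary gives a uniform statement.

\begin{Thm}\label{thm:fields}
For all $g,k\geq 2$ there is a polynomial $\Delta_{g,k}\in\bZ[q,\tau]$, non-zero modulo every prime, with the following property. Let $F$ be any field and let $q,\tau\in F$ satisfy $\Delta_{g,k}(q,\tau)\neq 0$. Then $E_{q,\tau}$ is smooth, $C_{g,k}(E_{q,\tau},P)$ is a smooth, geometrically connected curve of genus $g$, and $f$ is a Petri general cover of degree $k$.

In particular, such covers exist over every infinite field and over all but finitely many finite fields.
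\end{Thm}

Taking $2k\geq g+2$ extends the existence theorem of \cite{ABFS} to other ground fields.

\begin{Cor}\label{cor:classical}
Fix $g\geq 2$. Over every infinite field, and over all but finitely many finite fields, there is a smooth curve of genus $g$ for which \eqref{eq:classical} is injective for all line bundles $L$ defined over the algebraic closure.
\end{Cor}

\subsection{Ladders}
To prove these results we let $E$ become nodal. For $\tau=0$ the morphism $\Phi$ is an explicit matrix. In Section \ref{sec:nodal} we compute its degeneracy locus, and find that its stable model is $\PP^1$ with the function $f=s^{b}(1-s)$ and the $g$ nodes
\begin{equation}\label{eq:nodes}
s_j=q^j\cdot\frac{1-q^{bj}}{1-q^{kj}}\ \sim\ s_j'=\frac{1-q^{bj}}{1-q^{kj}},\qquad j=1,\ldots,g.
\end{equation}
When $q$ is small for a non-archimedean absolute value, the points $s_j$ approach $0$ and the points $s'_j$ approach $1$, at $g$ different scales. One may picture two rails, along which $f$ has slopes $k-1$ and $1$, joined by $g$ rungs. In Section \ref{sec:ladder} we prove that every such \emph{ladder} is Petri general. To a non-zero element of $\ker\mu_L$ we attach a piecewise linear function of the height on the ladder. This function has to attain a minimum, and two elementary lemmas show that it cannot.

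\vskip 4pt

Several earlier ideas enter here. Nodes joining the points of a fibre that differ by the $j$-th power of an automorphism occur in the degenerations of Ciliberto-Knutsen \cite{CK} and Knutsen-Lelli-Chiesa-Mongardi \cite{KLM}. Their $k$-gonal normalizations of curves on $K3$ and abelian surfaces suggested the construction \eqref{eq:Phi}. The degree $\binom{g+1}{2}$ of $C\to E$ is familiar from the spectral curves of the Lam\'e operator and of its difference analogue \cite{KZ}. Shrinking the rungs of a ladder gives a chain of loops of torsion order $k$, as in \cite{Pf,JR}. Finally, following an element of the Petri kernel along a degeneration is the strategy of \cite{EH83,JP,Lar}. The proofs of Petri generality below do not use the results of these papers.

\section{Splitting loci and the Petri map}\label{sec:loci}

In this section we collect the formal properties of Petri general covers. A \emph{cover} is a finite map $f\colon C\to\PP^1$ of degree $k$, where $C$ is a geometrically integral projective curve of arithmetic genus $g$. Sheaves on $C$ are taken over the algebraic closure of the ground field.

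Let $L$ be a torsion-free sheaf of rank one on $C$. Then $V:=f_*L$ is a vector bundle of rank $k$, and the action of $f_*\cO_C$ on it induces a map
\begin{equation}\label{eq:differential}
H^1(C,\cO_C)\longrightarrow H^1(\PP^1,\End V).
\end{equation}
Its Serre dual is
\[
\mu_L\colon H^0(\End V\otimes\omega_{\PP^1})\longrightarrow \Hom(f_*\cO_C,\omega_{\PP^1})=H^0(C,\omega_C),\qquad N\longmapsto\bigl(m\mapsto \tr(N\circ m)\bigr).
\]

\begin{Def}
The cover $f$ is \emph{Petri general} if $\mu_L$ is injective for every torsion-free sheaf $L$ of rank one on $C$.
\end{Def}

\begin{Prop}\label{prop:open}
In a flat projective family of covers over a Noetherian scheme $S$, the Petri general fibres form an open subset of $S$. The property is invariant under extension of the ground field.
\end{Prop}

\begin{proof}
For each $d$, the compactified Picard scheme of degree $d$ is proper over $S$ \cite[Section 8]{AK}. \'Etale locally it carries a universal sheaf, whose direct image is a family of vector bundles on $\PP^1$. Top cohomology commutes with base change, so the cokernels of \eqref{eq:differential} are locally the fibres of a coherent sheaf. The locus where they are non-zero is therefore closed and compatible with base change, and its image in $S$ is closed. Twisting $L$ by $f^*\cO_{\PP^1}(1)$ does not affect \eqref{eq:differential}, so only the degrees $0\leq d<k$ need to be considered.
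\end{proof}

\begin{Prop}\label{prop:consequences}
In characteristic zero, a Petri general cover with $C$ smooth of genus $g\geq 2$ has properties (a), (b) and (c) of Theorem \ref{thm:Q}. In any characteristic, its non-empty splitting loci are smooth of pure dimension $g-u(\vec e)$.
\end{Prop}

\begin{proof}
Let $\Bun$ be the stack of rank $k$ bundles on $\PP^1$. It is smooth, and the bundles of type $\vec e$ form a smooth stratum of codimension $u(\vec e)$. A Poincar\'e bundle defines a morphism $\Pic^d(C)\to \Bun$ with differential \eqref{eq:differential}. This morphism is therefore smooth, which proves the last assertion.

Assume now that the characteristic is zero, so that the Hurwitz space $\cH$ of covers with smooth source is smooth and irreducible. Write $\overline{\Sigma}_{\vec e}(C)$ for the preimage of the closure of the stratum of type $\vec e$. We use three known facts:
\begin{itemize}
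\item for a general cover, $\overline{\Sigma}_{\vec e}$ is non-empty if $u(\vec e)\leq g$ \cite[Theorem 1.2]{Lar};
\item for a general cover, it is irreducible if $u(\vec e)<g$ \cite[Theorem 1.2]{LLV};
\item the closures of the strata of $\Bun$ are normal \cite[Corollary 1.3]{LLV}.
\end{itemize}
Over the Petri general locus of $\cH$, the smoothness established above shows that the schemes $\overline{\Sigma}_{\vec e}$ form a flat proper family with normal fibres, in each of which $\Sigma_{\vec e}$ is dense. The number of geometric connected components is constant in such a family, and (a) follows.

The locus $W^r_d(C)$ is the union of the splitting loci in $\Pic^d(C)$ whose bundles have at least $r+1$ sections. The maximum of $g-u(\vec e)$ over these types is $\rho_k(g,r,d)$, by \cite[Lemma 2.2]{Lar} and the remark following it. This gives (b). Finally, (c) holds because $\rho_k(g,1,k-1)=\max\{2k-g-4,-1\}$ is negative when $2k\leq g+3$.
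\end{proof}

\begin{Prop}\label{prop:classical}
If $C$ is smooth, $f$ is Petri general and $g\leq 2k-2$, then \eqref{eq:classical} is injective for every line bundle $L$.
\end{Prop}

\begin{proof}
Let $e_1\leq\cdots\leq e_k$ be the splitting type of $V=f_*L$, so that $u(\vec e)\leq g$. If $e_k-e_1\geq 4$, then $u(\vec e)\geq 3+2(k-2)>g$. Hence $e_k\leq 0$ or $e_1\geq -2$. By duality for $f$, the map \eqref{eq:classical} is the composition
\[
H^0(V)\otimes\Hom(V,\omega_{\PP^1})\longrightarrow H^0(\End V\otimes\omega_{\PP^1})\stackrel{\mu_L}{\longrightarrow}H^0(C,\omega_C).
\]
The first arrow is the direct sum of the multiplication maps
\[
H^0(\cO(e_i))\otimes H^0(\cO(-2-e_j))\longrightarrow H^0(\cO(e_i-e_j-2)).
\]
Each of these is injective, since one of the two factors has dimension at most one.
\end{proof}

\section{A Petri theorem for ladders}\label{sec:ladder}

Let $K$ be a complete discretely valued field, with valuation $v\colon K^*\to\bQ$, valuation ring $R$, uniformizer $\pi$ and residue field $\kappa$. We make no assumption on the characteristics. Recall that $b=k-1\geq 1$, and put
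\[
t:=s^{b}(1-s).
\]

\begin{Def}
Let $g\geq 0$, and let $s_j,s_j'\in K$, for $j=1,\ldots,g$, satisfy
\[
t(s_j)=t(s'_j)=:t_j,\qquad v(s'_j-1)>0,\qquad 0<v(s_1)<\cdots<v(s_g)<\infty.
\]
Let $\Gamma$ be the nodal curve obtained from $\PP^1$ by identifying $s_j$ with $s'_j$ for each $j$. The degree $k$ cover $\Gamma\to\PP^1$ induced by $t$ is called a \emph{ladder} of genus $g$.
\end{Def}

\begin{Thm}\label{thm:ladder}
Every ladder is Petri general.
\end{Thm}

\subsection{Two vanishing lemmas}
We begin with two statements over the residue field. They concern the degree $b$ extensions
\[
\kappa((t))\subseteq\kappa((s))\qquad\text{and}\qquad \kappa(\theta)\subseteq\kappa(x),\quad \theta=x^b.
\]
We write $\ord$ for the order of vanishing at $s=0$, respectively at $x=0$. On $\kappa(x)$ we write $\deg$ for the order of the pole at infinity. Both are always measured in the larger field, so $\ord t=\ord\theta=\deg\theta=b$. We set $\ord 0=+\infty$ and $\deg 0=-\infty$. For a map $A$ from the larger field to either field, linear over the smaller one, put
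\[
\ord A:=\min_{m\neq 0}\bigl(\ord A(m)-\ord m\bigr),\qquad \deg A:=\max_{m\neq 0}\bigl(\deg A(m)-\deg m\bigr).
\]
These extrema are attained on the monomials of exponents $0,\ldots,b-1$, because orders and degrees in the smaller field are multiples of $b$. We shall use repeatedly that \emph{a Laurent polynomial whose order exceeds its degree is zero}.

For any finite field extension $\cK\subseteq\cK'$, we denote by $[\psi,h,D]$ the endomorphism
\[
(a,m)\longmapsto\bigl(\psi(m),\ ah+D(m)\bigr)
\]
of $\cK\times\cK'$, where $h\in\cK'$ and the maps $\psi\colon\cK'\to\cK$ and $D\colon\cK'\to\cK'$ are $\cK$-linear.

\vskip 4pt

The first lemma deals with the point where the two rails meet. Completing at $s=1$ and at $s=0$ gives $\kappa(s)\otimes_{\kappa(t)}\kappa((t))=\kappa((t))\times\kappa((s))$.

\begin{Lem}\label{lem:top}
Let $T$ be a $\kappa(t)$-linear endomorphism of $\kappa(s)$ which preserves $\kappa[s,t^{-1}]$ and strictly lowers the degree in $s$ of every non-zero element. Assume that its extension to $\kappa((t))\times\kappa((s))$ has the form $[\psi,h,D]$, with
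\begin{equation}\label{eq:ord}
\ord D>0,\qquad \ord\psi+\ord h>0.
\end{equation}
Then $T=0$.
\end{Lem}

\begin{proof}
Choose a real number $\delta\notin\bZ$ with $-\ord\psi<\delta<\ord h$, and set
\[
\ord_\delta(a,m):=\min\{\ord a+\delta,\ \ord m\}.
\]
Then $T$ does not decrease $\ord_\delta$. For real $c$, the elements of $\kappa[s,t^{-1}]$ with $\ord_\delta\geq c$ are the polynomial multiples of
\[
m_c:=s^{\lceil c\rceil}(1-s)^{\lceil (c-\delta)/b\rceil}.
\]
Thus $T(m_c)$ is a polynomial multiple of $m_c$ of smaller degree, hence zero. As $\delta\notin\bZ$, the two exponents never jump at the same $c$, so the degree of $m_c$ takes every integer value. Any $k$ elements with distinct degrees modulo $k$ form a basis of $\kappa(s)$ over $\kappa(t)$. Therefore $T=0$.
\end{proof}

The second lemma deals with all other heights. The case $\alpha\beta\neq0$ arises only at a rung.

\begin{Lem}\label{lem:rung}
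Let $\alpha,\beta\in\kappa$, and let $T=[\psi,h,D]$ be an endomorphism of $\kappa(\theta)\times\kappa(x)$ preserving
\[
\Lambda_{\alpha,\beta}:=\bigl\{(a,m)\in\kappa[\theta^{\pm1}]\times\kappa[x^{\pm1}]:\ \alpha\, a(1)=\beta\, m(1)\bigr\}.
\]
Assume that $\tr(D\circ m)=0$ for all $m\in\kappa(x)$, and that $\psi$ and $h$ are both zero or both non-zero. If \eqref{eq:ord} holds, together with
\begin{equation}\label{eq:deg}
\deg D\leq 0,\qquad \deg\psi+\deg h\leq 0,
\end{equation}
then $T=0$.
\end{Lem}

\begin{proof}
Conjugating $T$ by a unit of the algebra $\kappa(\theta)\times\kappa(x)$ changes neither the trace condition nor the quantities in \eqref{eq:ord} and \eqref{eq:deg}.

Suppose that $\alpha\beta=0$. Then $\Lambda_{\alpha,\beta}$ is obtained from $\Lambda_{0,0}$ by multiplying by $(1,1)$, $(\theta-1,1)$ or $(1,x-1)$, so we may assume $\alpha=\beta=0$. Now $h$ and all the $\psi(x^i)$ and $D(x^i)$ are Laurent polynomials. Hence each of $\psi,h,D$ which is non-zero satisfies $\ord\leq\deg$, and the hypotheses force $T=0$.

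Suppose that $\alpha\beta\neq 0$. We may assume $\alpha=\beta=1$. For $i\in\bZ$ put $m_i:=(x-1)x^i$, so that $(0,m_i)\in\Lambda_{1,1}$. Then $D(m_i)$ is a Laurent polynomial of order greater than $i$ and of degree at most $i+1$. Consequently there are $d_i\in\kappa$, depending only on $i$ modulo $b$, such that
\[
D(m_i)=d_ix^{i+1},\qquad \psi(m_i)\in\kappa[\theta^{\pm 1}],\qquad \psi(m_i)(1)=d_i.
\]
The operator $D\circ(1-x^{-1})$ sends $x^{i+1}$ to $d_ix^{i+1}$, so the trace condition gives $d_0+\cdots+d_{b-1}=0$. It follows that
\[
(\theta-1)\psi(x^i)=\psi(m_i)+\cdots+\psi(m_{i+b-1})
\]
is a Laurent polynomial vanishing at $\theta=1$. Thus $\psi(x^i)\in\kappa[\theta^{\pm1}]$. If $p_i$ denotes its constant term, then by linearity
\[
\psi(x^i)=\sum_{n\in\bZ}p_{i-nb}\,\theta^n,
\]
and only finitely many $p_i$ are non-zero. Setting $\widehat p_i:=\psi(x^i)(1)=\sum_n p_{i-nb}$, we have $d_i=\widehat p_{i+1}-\widehat p_i$.

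If $\psi=0$, then $h=0$ and all the $d_i$ vanish. The $m_i$ span $\kappa(x)$ over $\kappa(\theta)$, so $T=0$.

If $\psi\neq 0$, let $i_1\leq i_2$ be the least and the greatest index with $p_i\neq 0$. Then $\ord\psi=-i_2$ and $\deg\psi=-i_1$, so that $\ord h>i_2$ and $\deg h\leq i_1$. For $i_1\leq i\leq i_2$ we apply $T$ to $(1,x^i)\in\Lambda_{1,1}$. We find that $h+D(x^i)$ is a Laurent polynomial with value $\widehat p_i$ at $x=1$. Its order is greater than $i$ and its degree is at most $i$, hence
\[
h+D(x^i)=0\quad\text{and}\quad \widehat p_i=0\qquad\text{for } i_1\leq i\leq i_2.
\]
A residue class modulo $b$ which misses $[i_1,i_2]$ contains no index with $p_i\neq 0$. Therefore $\widehat p_i=0$ for all $i$. This gives $D=0$, and then $h=-D(x^{i_1})=0$, although $\psi\neq 0$. This contradicts our assumption.
\end{proof}

\subsection{The kernel of the Petri map}

\begin{proof}[Proof of Theorem \ref{thm:ladder}]
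Assume that $0\neq N\in\ker\mu_L$. We are free to replace $K$ by finite extensions, so we may take $L$ and $N$ to be defined over $K$. The sheaf $L$ is the direct image of a line bundle on a partial normalization of $\Gamma$. This is again a ladder, and passing to it does not change $\ker\mu_L$. We may thus assume that $L$ is the subsheaf of $\cO_{\PP^1}(d\cdot\infty)$ defined by conditions $m(s'_j)=c_j\,m(s_j)$, with $c_j\in K^*$. Its module of sections over the affine line is
\[
M:=\bigl\{m\in K[s]:\ m(s'_j)=c_j\,m(s_j)\text{ for all }j\bigr\}.
\]

\vskip 3pt
\noindent\textbf{Step 1.} \emph{The operator $T$.} Write $N=T\cdot dt/t$, where $T\neq 0$ is a $K(t)$-linear endomorphism of $K(s)$. Then
\begin{equation}\label{eq:T}
\tr(T\circ m)=0,\qquad T(M)\subseteq tM,\qquad \deg_s T(m)<\deg_s m
\end{equation}
for all non-zero $m\in K(s)$. The first condition says that $\mu_L(N)=0$, and the second that $N$ is regular over the affine line. For the third, multiply $m$ by a power of $t$ so that $d-k<\deg_s m\leq d$. The regularity of $N$ at infinity then gives $\deg_s T(m)\leq d-k$.

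Put $G(t):=\prod_j(t-t_j)$. Since $G\cdot K[s]\subseteq M$, the matrix of $T$ in the basis $1,s,\ldots,s^{b}$ has entries in $\frac{t}{G}K[t]$.

The polynomial $s^{k}-s^b+t$ is congruent to $(s-1)s^b$ modulo $(\pi,t)$. By Hensel's lemma,
\begin{equation}\label{eq:hensel}
R[s]\otimes_{R[t]}R[[t]]=R[[t]]\times R[[s]],
\end{equation}
where the second factor is free over $R[[t]]$ with basis $1,s,\ldots,s^{b-1}$. For a pair $(a,m)$ in this product, the value at $s'_j$ is $a(t_j)$ and the value at $s_j$ is $m(s_j)$. Let $\cK\subseteq\cK'$ be the fraction fields of $R[[t]]\subseteq R[[s]]$. The operator $T$ and the trace condition extend linearly to $\cK\times\cK'$. Applying the trace condition to $(1,0)$ and to $(0,m)$, we find that
\[
T=[\psi,h,D],\qquad\text{with }\tr(D\circ m)=0\text{ for all }m\in\cK'.
\]

\vskip 3pt
\noindent\textbf{Step 2.} \emph{A piecewise linear function.} For real $\lambda\geq 0$ let $v_\lambda$ be the valuation of $\cK'$ given by
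\[
v_\lambda\Bigl(\sum a_ns^n\Bigr):=\min_n\bigl\{v(a_n)+n\lambda\bigr\}.
\]
On $\cK$ it satisfies $v_\lambda(\sum a_nt^n)=\min_n\{v(a_n)+nb\lambda\}$. Moreover, for $a_0,\ldots,a_{b-1}\in\cK$ one has $v_\lambda(\sum a_is^i)=\min_i\{v_\lambda(a_i)+i\lambda\}$, because the initial forms of the summands have distinct orders modulo $b$. Define
\[
v_\lambda(D):=\min_{0\leq i<b}\bigl\{v_\lambda(D(s^i))-i\lambda\bigr\}=\min_{m\neq 0}\bigl\{v_\lambda(D(m))-v_\lambda(m)\bigr\},
\]
and define $v_\lambda(\psi)$ in the same way. Since $v$ is discrete, each of $v_\lambda(D)$, $v_\lambda(\psi)$, $v_\lambda(h)$ is either identically $+\infty$, or a continuous piecewise linear function of $\lambda$ with finitely many pieces and rational coefficients. The same is then true of
\[
\nu(\lambda):=\min\Bigl\{v_\lambda(D),\ \tfrac12\bigl(v_\lambda(\psi)+v_\lambda(h)\bigr)\Bigr\}.
\]

In any $R[[t]]$-basis of \eqref{eq:hensel}, the entries of $T$ lie in $\frac{t}{G}R[[t]][\pi^{-1}]$. For large $\lambda$ we have $v_\lambda(G)=v(G(0))$, so $\nu(\lambda)\geq b\lambda-(b-1)\lambda-\mathrm{const}$, which tends to $+\infty$. Let $\lambda_0\in\bQ_{\geq 0}$ be the \emph{largest} point at which $\nu$ attains its minimum. If $\nu\equiv+\infty$, set $\lambda_0:=0$.

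We record how slopes are read from reductions, which we denote by a bar. The residue fields of $v_0$ are $\kappa((t))\subseteq\kappa((s))$. If $\lambda_0>0$, extend $K$ so that it contains an element $\varpi$ of valuation $\lambda_0$, and put $x:=s/\varpi$ and $\theta:=t/\varpi^b$. The residue fields of $v_{\lambda_0}$ are then $\kappa(\theta)\subseteq\kappa(x)$, with $\theta=x^b$. In both cases, if $v_{\lambda_0}(m)=0$, then the slope of $v_\lambda(m)$ to the right of $\lambda_0$ is $\ord\bar m$. For $\lambda_0>0$, the slope to the left is $\deg\bar m$. This is clear for power series, and extends to their quotients. Taking the minimum over the monomial basis shows that the same rule holds for $D$ and $\psi$.

\vskip 3pt
\noindent\textbf{Step 3.} \emph{The case $\lambda_0=0$.} Rescale $T$ so that $\min\{v_0(D),v_0(\psi),v_0(h)\}=0$. By \eqref{eq:hensel}, the matrix $(T_{ij})$ of $T$ in the basis $1,\ldots,s^b$ then has entries in $\frac tG R[t]$ and is non-zero modulo $\pi$. As $\bar G=t^g$, the reduction $\bar T$ is a non-zero endomorphism of $\kappa(s)$ preserving $\kappa[s,t^{-1}]$. The last condition in \eqref{eq:T} is equivalent to the inequalities $k\deg_tT_{ij}+i<j$. These persist under reduction because $G$ is monic, so $\bar T$ lowers degrees.

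By the choice of $\lambda_0$ we have $\nu(\lambda)>0$ for all $\lambda>0$. If $\bar D\neq0$, then $v_\lambda(D)$ vanishes at $0$ and is positive afterwards, so $\ord\bar D>0$. In the same way $\ord\bar\psi+\ord\bar h>0$ if $\bar\psi$ and $\bar h$ are non-zero. In the remaining cases these inequalities hold by convention. Lemma \ref{lem:top} now gives $\bar T=0$, a contradiction.

\vskip 3pt
\noindent\textbf{Step 4.} \emph{The case $\lambda_0>0$.} Conjugating $T$ by $(\gamma,1)\in\cK\times\cK'$, where $\gamma\in K^*$, replaces $(\psi,h)$ by $(\gamma\psi,\gamma^{-1}h)$. It rescales the constants $c_j$ and leaves $D$ and $\nu$ unchanged. After extending $K$, rescaling $T$ and conjugating in this way, we may assume that $\nu(\lambda_0)=0$, and that $v_{\lambda_0}(\psi)$ and $v_{\lambda_0}(h)$ are both zero or both positive.

Then $\bar T=[\bar\psi,\bar h,\bar D]$ is defined and non-zero. The reductions $\bar\psi$ and $\bar h$ are both zero or both non-zero, and $\bar D$ inherits the trace condition. Since $\nu>0$ to the right of $\lambda_0$, the operator $\bar T$ satisfies \eqref{eq:ord}, as in Step 3. Since $\nu\geq 0$ to the left of $\lambda_0$, it also satisfies \eqref{eq:deg}. To contradict Lemma \ref{lem:rung}, it remains to show that $\bar T$ preserves some $\Lambda_{\alpha,\beta}$.

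Let $B\subseteq\cK$ be obtained from $R[[t]]$ by inverting $\pi$, $t$, and those $t-t_j$ for which $v(s_j)\neq\lambda_0$. Put $B':=\bigoplus_{0\leq i<b}Bx^i$, and let $\Omega\subseteq B\times B'$ consist of the pairs whose components have $v_{\lambda_0}\geq 0$. After scaling, an element of $R[[t]]$ reduces to a polynomial in $\theta$, and each inverted element reduces to a monomial. Hence the reduction of $\Omega$ is $\Lambda_{0,0}=\kappa[\theta^{\pm1}]\times\kappa[x^{\pm1}]$.

If no $s_j$ has valuation $\lambda_0$, then $M\otimes_{K[t]}B=B\times B'$. Thus $T$ preserves $\Omega$, and $\bar T$ preserves $\Lambda_{0,0}$.

Otherwise there is exactly one such $s_j$, and we take $\varpi=s_j$. Then $M\otimes_{K[t]}B$ is defined in $B\times B'$ by the single condition at the $j$-th node. So $T$ preserves the kernel of a map
\[
\varepsilon\colon\Omega\longrightarrow R,\qquad (a,m)\longmapsto\alpha\,a(t_j)-\beta\,m(s_j),
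\]
where $\alpha,\beta\in R$ and at least one of them is a unit. At $s_j$ we have $x=1$ and $\theta=1-s_j$, so $\varepsilon$ reduces to $(\bar a,\bar m)\mapsto\bar\alpha\,\bar a(1)-\bar\beta\,\bar m(1)$. As $\varepsilon$ is surjective, every element of $\Lambda_{\bar\alpha,\bar\beta}$ lifts to $\ker\varepsilon$. Therefore $\bar T$ preserves $\Lambda_{\bar\alpha,\bar\beta}$, which completes the proof.
\end{proof}

\section{Degeneracy loci over a nodal cubic}\label{sec:nodal}

In this section we extend the construction of Subsection \ref{subsec:construction} to nodal cubics, and we show that it produces ladders.

\subsection{Atiyah bundles}
Let $E$ be a Weierstrass cubic, possibly singular, with origin $o$. Set $A_1:=\cO_E(o)$ and define $A_{n+1}$ as the non-split extension
\begin{equation}\label{eq:atiyah}
0\longrightarrow\cO_E\longrightarrow A_{n+1}\longrightarrow A_n\longrightarrow 0.
\end{equation}
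By induction $A_n$ has degree one and $H^0(A_n^\vee)=0$. Thus $H^1(A_n^{\vee})$ is one-dimensional, and $A_{n+1}$ is well defined up to isomorphism. For a line bundle $\xi$ of degree zero, Riemann-Roch gives $\chi(A_{g+1}^\vee\otimes A_g\otimes\xi)=1$. If $E$ is smooth, the bundles $A_n$ are stable \cite{At}. Then $\Ext^1(A_{g+1},A_g\otimes\xi)=\Hom(A_g\otimes\xi,A_{g+1})^\vee$ vanishes by comparison of slopes, which justifies the definition of the maps $\varphi_i$.

\vskip 4pt

Now let $E=E_{q,0}$, with $q\neq0,1$. The function $z:=y/(y+(1-q)x)$ identifies $E$ with $\PP^1$ glued at $0$ and $\infty$, and $z(o)=1$, $z(P)=q$. For a scalar $c\neq 0$, let $\xi_c$ be the line bundle whose local sections are the functions $a$ on $\PP^1$ with $a(\infty)=c\cdot a(0)$. Trivializing the pull-back of $\eta=\cO_E(o-P)$ by $(z-q)/(z-1)$ shows that $\eta\cong\xi_q$.

Write $z=z_1/z_0$. Let $B_n$ be the bundle on $E$ whose local sections are those sections $(a_1,\ldots,a_n)$ of $\cO_{\PP^1}^{\oplus n-1}\oplus\cO_{\PP^1}(1)$ which satisfy
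\[
\Bigl(a_1,\ldots,a_{n-1},\frac{a_n}{z_0}\Bigr)(0)=\Bigl((-1)^n\frac{a_n}{z_1},a_1,\ldots,a_{n-1}\Bigr)(\infty).
\]

\begin{Lem}\label{lem:matrix}
The space $\Hom(B_{n+1},B_n\otimes\xi_c)$ is one-dimensional. It is spanned by the map $(a_1,\ldots,a_{n+1})\mapsto(a'_1,\ldots,a'_n)$, where
\begin{equation}\label{eq:matrix}
a'_j=-c^{-j}a_j+c^{n-j}a_{j+1}\quad(j<n),\qquad a'_n=(-c)^nz_1a_1-c^{-n}z_0a_n+a_{n+1}.
\end{equation}
Moreover, $B_n\cong A_n$ for all $n$.
\end{Lem}

\begin{proof}
On $\PP^1$, a morphism has a matrix $\left(\begin{smallmatrix}Q&0\\ z_0\alpha+z_1\beta&\gamma\end{smallmatrix}\right)$, where $Q$ is a constant $(n-1)\times n$ matrix, $\alpha$ and $\beta$ are constant rows, and $\gamma$ is a scalar. It descends to $E$ if and only if
\[
\begin{pmatrix}-\gamma&(-1)^n\beta\\0&Q\end{pmatrix}=c\cdot H,\qquad\text{where } H:=\begin{pmatrix}Q&0\\ \alpha&\gamma\end{pmatrix}.
\]
This equation determines $\beta$. It also says that $H_{j,i}=c\,H_{j+1,i+1}$, and that the first column of $H$ is $(-\gamma/c,0,\ldots,0)$. The last column of $H$ is $(0,\ldots,0,\gamma)$, and every diagonal meets exactly one of these two columns. Hence $H_{j,j}=-\gamma c^{-j}$ and $H_{j,j+1}=\gamma c^{n-j}$, and all other entries vanish. For $\gamma=1$ we obtain \eqref{eq:matrix}.

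The section $z_0-z_1$ shows that $B_1\cong\cO_E(o)$. For $c=1$ the map \eqref{eq:matrix} is surjective, and its kernel is generated by the nowhere vanishing section $(1,\ldots,1,z_0-(-1)^nz_1)$ of $B_{n+1}$. So $B_{n+1}$ is an extension of $B_n$ by $\cO_E$. If it were split, then $\Hom(B_{n+1},B_n)=H^0(B_n)\oplus\Hom(B_n,B_n)$ would have dimension at least two. The last assertion follows by induction.
\end{proof}

In particular, $C_{g,k}(E,P)$ is defined for the nodal cubic $E=E_{q,0}$.

\subsection{The limit curve}
We use the following form of the Hilbert-Burch theorem \cite[Theorem 20.15]{Eis}. If the maximal minors of a $g\times(g+1)$ matrix of linear forms on $\PP^2$ define a finite scheme, then its structure sheaf is resolved by the complex
\[
0\longrightarrow\cO(-g-1)^{\oplus g}\longrightarrow\cO(-g)^{\oplus g+1}\longrightarrow\cO,
\]
and so has length $\binom{g+1}{2}$. This complex exists in families, and its exactness on fibres implies the flatness of its cokernel. Consequently:
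\begin{equation}\label{eq:HB}
\text{a family of such schemes with finite fibres is finite and flat of degree }\tbinom{g+1}{2}.
\end{equation}

\begin{Prop}\label{prop:limit}
Let $K$ be as in Section \ref{sec:ladder}, and let $q\in K^*$ satisfy $v(q)>0$. Put $E=E_{q,0}$ and $C=C_{g,k}(E,P)$.
\begin{enumerate}
\item The map $C\to E$ is finite and flat. It is \'etale over the node, and $C$ is smooth away from the preimage of the node.
\item The sections $XY^b$ and $Z^k$ have no common zero on $C$. The morphism $f$ factors as $C\stackrel{\phi}{\to}\Gamma\to\PP^1$, where $\Gamma\to\PP^1$ is a ladder of genus $g$ and $R\phi_*\cO_C=\cO_\Gamma$.
\end{enumerate}
\end{Prop}

\begin{proof}
The threefold $\Pi$ is obtained from $\PP^1\times\PP^2$ by identifying $(\infty,w)$ with $(0,\sigma(w))$, where $\sigma(X:Y:Z)=(q^bX:q^{-1}Y:Z)$. Consider the linear forms
\[
\ell_n:=q^{bn}X+q^{-n}Y+Z,\qquad\text{which satisfy }\ell_n\circ\sigma=\ell_{n+1}.
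\]
Any three of them are independent. Indeed, for $n_1<n_2<n_3$ their determinant has a unique term of least valuation, namely $\pm q^{bn_1-n_3}$. For $i,m\geq0$ not both zero, let $w_{i,m}$ be the point $\ell_{-i}=\ell_m=0$. These points are distinct, and $\sigma(w_{i,m})=w_{i+1,m-1}$ for $m\geq 1$.

By Lemma \ref{lem:matrix}, applied with $c=q^b$, $q^{-1}$ and $1$, the pull-back of $\Phi$ to $\PP^1\times\PP^2$ is the $g\times(g+1)$ matrix
\[
\begin{pmatrix}
-\ell_{-1}&\ell_{g-1}&&&&0\\
&-\ell_{-2}&\ell_{g-2}&&&0\\
&&\ddots&\ddots&&\vdots\\
&&&-\ell_{1-g}&\ell_1&0\\
(-1)^gz_1\ell_g&0&\cdots&0&-z_0\ell_{-g}&\ell_0
\end{pmatrix}.
\]
Its degeneracy scheme is $\widetilde C:=C\times_E\PP^1$. Up to sign, the non-zero maximal minors of the first $g-1$ rows are
\[
\prod_{i=1}^{n}\ell_{-i}\cdot\prod_{m=1}^{g-1-n}\ell_m,\qquad n=0,\ldots,g-1.
\]
They vanish simultaneously exactly on the lines
\[
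R_{i,m}:=\PP^1\times\{w_{i,m}\},\qquad i,m\geq1,\quad i+m\leq g.
\]
Elsewhere the rank drops exactly when both $\ell_0$ and the determinant of the first $g$ columns vanish. These conditions define the graph $\widetilde\Gamma$ of the function
\[
z=(-1)^g\prod_{j=1}^g\frac{\ell_{-j}}{\ell_j}
\]
on the line $\ell_0=0$. As a set, $\widetilde C$ is therefore the disjoint union of $\widetilde\Gamma$ and the lines $R_{i,m}$.

By \eqref{eq:HB}, the map $C\to E$ is finite and flat of degree $\binom{g+1}{2}$. The fibre of $\widetilde C$ over $z=0$ consists of the points $w_{i,m}$ with $i\geq1$, $m\geq 0$ and $i+m\leq g$. There are $\binom{g+1}{2}$ of them, so $C\to E$ is \'etale over the node. Being flat and generically \'etale over $\PP^1$, the scheme $\widetilde C$ is reduced. It is thus a disjoint union of smooth rational curves, which proves (a).

It follows that $C$ is the nodal curve obtained from $\widetilde C$ by gluing $(\infty,w_{i,m})$ to $(0,w_{i+1,m-1})$. Explicitly, for each $j=1,\ldots,g$, the points $w_{0,j}$ and $w_{j,0}$ of $\widetilde\Gamma$ are joined by the chain
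\[
R_{1,j-1},\ R_{2,j-2},\ \ldots,\ R_{j-1,1},
\]
where for $j=1$ the two points are glued directly. Contracting these chains gives a map $\phi\colon C\to\Gamma$ onto an irreducible rational curve with $g$ nodes, and $R\phi_*\cO_C=\cO_\Gamma$.

Every point of $\widetilde C$ lies over one of the lines $\ell_n=0$, and none of these contains a coordinate point of $\PP^2$. Hence $f$ is a morphism on $C$. It is constant on each $R_{i,m}$, so it factors through $\Gamma$. On $\widetilde\Gamma$, that is, on the line $X+Y+Z=0$, take the coordinate $s=-Y/Z$. Then $f=s^b(1-s)$. Solving $\ell_{\pm j}=0$ shows that $w_{0,j}$ and $w_{j,0}$ are the points $s_j$ and $s'_j$ of \eqref{eq:nodes}. They satisfy $v(s_j)=j\cdot v(q)$ and $v(s'_j-1)=bj\cdot v(q)$, so $\Gamma$ is a ladder.
\end{proof}

\section{Hurwitz-Brill-Noether general curves over the rationals}

We now carry out the construction over $\Spec\bZ[q,\tau]$, with $\cE$ denoting the family of cubics \eqref{eq:cubic}. Call a point of this scheme \emph{special} if it is the point $(2,0)$ over $\bQ$, or the generic point of the line $\tau=0$ over some $\bF_p$. Proposition \ref{prop:limit} applies at each special point, after extending the residue field to $\bQ_2$, respectively to $\bF_p((q))$.

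\begin{Thm}\label{thm:family}
There is an open set $S\subseteq\Spec\bZ[q,\tau]$ containing all the special points, and a flat family $\overline{\cC}\to\PP^1_S$ of Petri general covers of degree $k$ and genus $g$, such that:
\begin{enumerate}
\item The fibre over a special point is a rational curve with $g$ nodes.
\item If $(q,\tau)\in S$ and $E_{q,\tau}$ is smooth, then $C_{g,k}(E_{q,\tau},P)$ is smooth, and together with $f$ it is the fibre over $(q,\tau)$.
\end{enumerate}
\end{Thm}

\begin{proof}
We start from $S=\Spec\bZ[q,\tau]$ and shrink it finitely many times, always keeping the special points. Note that all line bundles on its open subsets are trivial. By cohomology and base change, $H^1(\cE,A_n^\vee)$ is inductively a free module of rank one, so the extensions \eqref{eq:atiyah} define bundles $A_n$ on $\cE$.

First restrict to the open set where $P$ is a smooth point of the fibre and where $H^1(A_{g+1}^\vee\otimes A_g\otimes\eta^i)$ vanishes on the fibre for $i=b,-1,0$. It contains the special points by Lemma \ref{lem:matrix}. The direct images of these three bundles are then line bundles compatible with base change. Choosing generators gives the maps $\varphi_i$, and hence a projective $S$-scheme $\cC\to\cE$ with fibres $C_{g,k}(E_{q,\tau},P)$.

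By Proposition \ref{prop:limit} and properness, we may assume that $\cC\to\cE$ has finite fibres, and that $XY^b$ and $Z^k$ have no common zero on $\cC$. By \eqref{eq:HB}, the scheme $\cC$ is then flat over $\cE$, hence over $S$, and we have a morphism $f\colon\cC\to\PP^1_S$.

Next consider the open subset of $\cC$ on which $\cC\to S$ is smooth or $\cC\to\cE$ is \'etale. It contains the special fibres by Proposition \ref{prop:limit}(a), so we may assume that it is all of $\cC$. Then a fibre of $\cC$ is smooth whenever the corresponding cubic is smooth.

The complex $Rf_*\cO_{\cC}$ is perfect, because $\PP^1_S$ is regular. It commutes with derived base change in $S$, because $\cC$ is flat over $S$. By Proposition \ref{prop:limit}(b), its restriction to a special fibre is a vector bundle of rank $k$ placed in degree zero. After shrinking $S$, the same therefore holds on $\PP^1_S$. Thus
\[
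\overline{\cC}:=\mathbf{Spec}\,f_*\cO_{\cC}
\]
is finite and flat of degree $k$ over $\PP^1_S$, and its formation commutes with base change. Its special fibres become ladders of genus $g$ over $\bQ_2$ or $\bF_p((q))$, which gives (a).

Geometric integrality is open in flat proper families, so we may assume that $\overline{\cC}$ is a family of covers of genus $g$. By Theorem \ref{thm:ladder} and Proposition \ref{prop:open}, we may also assume that all these covers are Petri general.

Finally, let $C$ be a smooth fibre of $\cC$, and let $\overline C$ be the corresponding fibre of $\overline{\cC}$. Then $h^0(\cO_C)=h^0(\cO_{\overline C})=1$, so $C$ is geometrically connected. The map $f|_C$ is not constant, since $f_*\cO_C$ has rank $k$. It is therefore finite, and $C=\overline C$. This proves (b).
\end{proof}

The discriminant of \eqref{eq:cubic} is congruent to $q(1-q)^6\tau$ modulo $\tau^2$. Hence the open set $S^\circ\subseteq S$ over which the cubic is smooth meets the line $q=2$ over $\bQ$, and it meets the fibre over every prime.

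\begin{proof}[Proof of Theorem \ref{thm:Q}]
The set $S^\circ$ contains all but finitely many points of the line $q=2$ over $\bQ$. The assertions about $C$ follow from Theorem \ref{thm:family} and Proposition \ref{prop:consequences}. Near $\tau=0$, the restriction of $\overline{\cC}$ to this line is a family of stable curves with smooth general fibre and singular central fibre. The induced map to $\overline{\mathcal{M}}_g$ is therefore not constant, and so it has finite fibres. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Let $F_1,\ldots,F_m\in\bZ[q,\tau]$ generate the ideal of the complement of $S^\circ$. For each prime $p$, some $F_i$ is non-zero modulo $p$. Choose $n$ greater than all their degrees, and put $\Delta_{g,k}:=\sum_iq^{ni}F_i$. This polynomial vanishes outside $S^\circ$. It is non-zero modulo every prime, because its summands have no monomials in common. Theorem \ref{thm:family} now gives the first assertion. For the second, a field with more than $\deg\Delta_{g,k}$ elements contains $q,\tau$ with $\Delta_{g,k}(q,\tau)\neq0$.
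\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
Apply Theorem \ref{thm:fields} with $2k\geq g+2$, and then Proposition \ref{prop:classical}.
\end{proof}

\begin{Rem}
For $3\leq k\leq\frac g2+1$, Theorem \ref{thm:Q}(b) gives $\dim W^1_{k+n}(C)\leq n$ for $0\leq n\leq g-2k+2$. Aprodu \cite{Ap} proved that a $k$-gonal curve with this property has Clifford index $k-2$ and satisfies Green's conjecture. Both conclusions thus hold for our curves over $\bQ$.
\end{Rem}

\begin{Rem}
Two questions are left open. First, we have not bounded the finite set of values of $\tau$ excluded in Theorem \ref{thm:Q}. Second, our covers are totally ramified over $\infty$, since $Z^k$ cuts out the polar divisor of $f$. We do not know whether there are \emph{simply branched} Petri general covers over $\bQ$ for all $g$ and $k$.
\end{Rem}

\end{document}
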